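\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\newterm}{\textsf}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\Perf}{\operatorname{Perf}}
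\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\HH}{\operatorname{HH}}
\numberwithin{equation}{section}

\title[Geometric phases are birational]{Geometric Phases of Toric Landau--Ginzburg Models are Birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Calabi--Yau gauged Landau--Ginzburg model with abelian gauge group can have several phases in which its critical locus is a smooth variety or orbifold. These phases are known to be derived equivalent. We prove that they are always birational, and that the birational map is given by forgetting coordinates. In particular, Calabi--Yau complete intersections related by a toric exoflop are birational, which answers a question of Kelly and Malter.
\end{abstract}

\maketitle
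\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten introduced the gauged linear sigma model as a way of placing different geometries in a single family \cite{Witten}. One fixes a group acting on a vector space and an invariant potential, and varies the stability parameter. In the phases called geometric, the critical locus of the potential is a smooth Calabi--Yau variety or orbifold. In this paper, we determine how the geometric phases are related when the group is abelian.

We work over $\C$. Let $\Gamma$ be a diagonalizable group acting diagonally on $V=\A^n$, let $\chi:\Gamma\to\Gm$ be a surjective character, and let $W$ be a polynomial of weight $\chi$. We call $(V,\Gamma,W)$ a \newterm{toric gauged Landau--Ginzburg (LG) model}. Its \newterm{gauge group} is $G=\ker\chi$, and it is \newterm{Calabi--Yau} if $G$ acts trivially on $\det V$. One can compare two geometric phases of such a model in two ways:
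\begin{itemize}
\item[\underline{derived}:] by asking whether their derived categories are equivalent, and
\item[\underline{birational}:] by asking whether their function fields are isomorphic.
\end{itemize}
The first question has a positive answer, by the theory of windows \cite{HHP, Segal, BFK, HL}.

A positive answer to the second has been expected since the first examples \cite{Witten, AGM}. It does not follow from the birationality of the ambient GIT quotients. Two geometric phases usually come from different irreducible components of the critical locus, and each component is then unstable in the other phase. The expectation is also known to fail in nearby situations. For nonabelian groups there are non-birational phases \cite{HT, BC}, even ones that are both smooth critical loci \cite{KR}. For abelian groups it fails once one admits phases in which a double cover appears through a Clifford algebra \cite{CDHPS}.

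The known positive results come from the multiple mirror phenomenon. Batyrev and Nill asked whether the mirrors attached to different nef partitions are birational \cite[Question 5.2]{BN}. Li proved this under additional hypotheses \cite{Li}, and Clarke proved it for general members of the families \cite{Clarke}. Favero and Kelly realized these mirrors as phases of one toric model \cite{FK17}. Birationality of Berglund--H\"ubsch--Krawitz multiple mirrors was proved in \cite{Shoemaker, Kelly}. All of these birationality arguments use the particular shape of the equations on the dense torus.

More recently, Kelly and Malter \cite{KM} used Aspinwall's exoflops \cite{Aspinwall} to construct derived equivalences and crepant categorical resolutions for Calabi--Yau complete intersections (CICYs) with special equations. They leave open whether the derived equivalent CICYs so obtained are always birational \cite[\S6.2]{KM}. We show that they are, as a case of a theorem that holds for every potential. The statements are in \S\ref{subsec:precise}. We first describe the argument.

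\subsection{How the proof works}
Let $C$ and $C'$ be the components of the critical locus that give two geometric phases $\cZ$ and $\cZ'$. Some coordinates vanish on $C$ and some vanish on $C'$. Let $J$ index the coordinates that vanish identically on neither, and let $T_J=\Gm^J/G$. Forgetting the other coordinates gives rational maps
\begin{equation}\label{eq:roof}
\begin{tikzcd}
\cZ \arrow[dr, dashed, "\pi"'] & & \cZ' \arrow[dl, dashed, "\pi'"] \\
& T_J. &
\end{tikzcd}
\end{equation}
We show that both are birational onto the same subvariety. For nef partitions, a projection of this kind onto a determinantal variety underlies \cite{Li, Clarke}. For a general potential we have no equations for the image, and we use the derived equivalence in their place.

First, we choose the path of stability parameters so that the equivalence is local over $T_J$. A general point of $\cZ$ is then sent to an object that lies over the same point of $T_J$, apart from a fixed proper closed subset of $\cZ'$. If $\pi$ is generically finite, it follows that this object is a point.

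The main step is therefore to show that $\pi$ is generically finite. Consider the equations of $C$ along a fiber of $\pi$. A term that is nonlinear in the fiber coordinates vanishes to second order on $C'$. Changing its coefficient moves $\cZ$ and leaves $\cZ'$ fixed. When these coefficients are allowed to vary, only linear equations remain. Thus each fiber of $\pi$ lies in a rational variety that parametrizes objects of the one category $\dbcoh{\cZ'}$. The volume form of $\cZ'$ induces a holomorphic form on any such parameter space, and holomorphic forms vanish along rational fibers. On $\cZ$ the induced form is nondegenerate, so the fibers of $\pi$ must be finite. This use of forms goes back to Mumford \cite{Mumford} and Bloch--Srinivas \cite{BS}.

\subsection{Precise results}\label{subsec:precise}
A \newterm{branch} of $(V,\Gamma,W)$ is the $\Gamma$-orbit $C$ of an irreducible component of the scheme $\Crit W$, such that at a general point $x\in C$ this scheme is smooth and $\chi$ maps the stabilizer $\Gamma_x$ isomorphically onto $\Gm$. The last condition says that $G$ acts generically freely on $C$ and that the $R$-symmetry $\Gamma/G$ acts trivially on the quotient. Put
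\[
I(C)=\{i \mid x_i \text{ does not vanish identically on } C\},\qquad Z_C=(C\cap\Gm^{I(C)})/G .
\]
Then $Z_C$ is an irreducible variety.

A generic stability parameter $\theta$, with semistable locus $V^\theta$, is a \newterm{geometric phase} if $\Crit W\cap V^\theta$ is smooth, nonempty and contained in a single branch, and the stack $[(\Crit W\cap V^\theta)/G]$ is proper. We also call this stack a geometric phase.

\begin{theorem}\label{thm:main}
Let $(V,\Gamma,W)$ be a Calabi--Yau toric gauged LG model that has a geometric phase $\cZ'$, with branch $C'$. Let $C$ be any branch, and put $J=I(C)\cap I(C')$.
\begin{itemize}
\item[(i)] The projections to $T_J=\Gm^J/G$ map $Z_C$ and $Z_{C'}$ birationally onto the same subvariety. In particular, all geometric phases are birational.
\item[(ii)] If $C$ is the branch of a geometric phase $\cZ$, then there is an equivalence $\dbcoh{\cZ}\cong\dbcoh{\cZ'}$ that takes the skyscraper sheaf at a general point to the skyscraper sheaf at the corresponding point.
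\end{itemize}
\end{theorem}

The potential need not be generic or linear in any of the variables, and the phases may lie in the toric boundary. The branch $C$ may have arbitrary singularities. This last point lets us treat the categorical resolutions of \cite{KM} together with their equivalences.

\begin{theorem}[Corollary~\ref{cor:exoflop}]\label{thm:exoflop}
Let $\cZ'$ be a smooth connected CICY orbifold obtained from a CICY $\cZ$ by a toric exoflop. Then every generically reduced irreducible component of $\cZ$ with trivial generic stabilizer is birational to $\cZ'$. If $\cZ$ is normal and connected with trivial generic stabilizer, then its coarse space has canonical singularities.
\end{theorem}

Theorem~\ref{thm:main} also gives an obstruction. Two Calabi--Yau manifolds that are not birational, such as the Pfaffian--Grassmannian pair \cite{BC}, are never geometric phases of one Calabi--Yau model with abelian gauge group. We do not address the converse problem, the Bondal--Orlov conjecture that birational Calabi--Yau manifolds are derived equivalent. We end the paper with examples showing that the hypotheses on the group, the stabilizers and the determinant are all needed.

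\section{Background on factorization categories}

In this section we fix conventions and prove the form of Kn\"orrer periodicity that we use. All functors are derived and are induced by dg functors.

\subsection{Factorizations and their supports}
Let $(V,\Gamma,W)$ be a toric gauged LG model. For a $\Gamma$-invariant open set $O\subseteq V$, write
\[
\D(O)=\D^{\operatorname{abs}}[O,\Gamma,W]
\]
for the idempotent complete absolute derived category of coherent factorizations. We use the following standard facts; see \cite{PV, BFKMF, Hirano} and \cite[\S3]{FK18}.
\begin{itemize}
\item[(F1)] Every object is a summand of a factorization by vector bundles. For these, the morphism complex is the $\Gamma$-invariant part of the derived global sections of the periodic complex $\mathcal{H}om(F,F')$.
\item[(F2)] An object $F$ is locally contractible outside a smallest closed invariant set $\Supp F$, which lies in $\Crit W$. A critical point lies in $\Supp F$ if and only if the fiber of $F$ there is not acyclic. If $\Supp F$ is empty then $F=0$.
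\item[(F3)] For $O'\subseteq O$, restriction $\D(O)\to\D(O')$ is a Verdier quotient up to direct summands. If the support of $P\in\D(O')$ is closed in $O$, then the pushforward of $P$ lies in $\D(O)$ and has the same support. We call it the \newterm{extension by zero} and again write $P$. It satisfies $\Hom(F,P)=\Hom(F|_{O'},P)$.
\end{itemize}

\subsection{Kn\"orrer periodicity along a branch}
Let $r:\Gm\to\Gamma$ be a cocharacter with $\chi\circ r=\operatorname{id}$, so that $\Gamma=G\times r(\Gm)$. Let $V_c\subseteq V$ be the subspace of $r$-weight $c$, and write $V=V_-\oplus V_0\oplus V_+$ according to the sign of $c$.

Every branch $C$ determines such a cocharacter. Indeed, the stabilizer of a point depends only on which of its coordinates vanish. We let $r_C$ be the inverse of $\chi$ on the common stabilizer of the points of $\Gm^{I(C)}$. It fixes the coordinate subspace $\A^{I(C)}$ pointwise.

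Suppose that $O\subseteq V$ is open and invariant, and that $Y=\Crit W\cap O$ is smooth, nonempty and contained in $V_0$. The set $L=Y\times V_+$ lies in $O$, because its points flow into $Y$ under $r$. The potential vanishes on $L$, because $W(x+v)=dW_x(v)$ for $x\in V_0$ and $v\in V_+$ by weights. A $\Gamma$-equivariant factorization of zero on $Y$ is the same as a complex of $G$-equivariant sheaves. Let $\operatorname{pr}:L\to Y$ be the projection, and define
\begin{equation}\label{eq:R}
R:\D(O)\longrightarrow\dbcoh{[Y/G]},\qquad R(F)=\operatorname{pr}_*(F|_L).
\end{equation}
The cohomology of $R(F)$ is bounded and coherent, since $F|_L$ is acyclic away from the zero section by (F2).

The next lemma is a variant of the theorems of Isik, Shipman and Hirano \cite{Isik, Shipman, Hirano}. We include a proof because $V$ may have arbitrary $r$-weights.

\begin{lemma}\label{lem:knorrer}
The functor $R$ is an equivalence. If the model is Calabi--Yau, then $\det T_Y$ is $G$-equivariantly trivial.
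\end{lemma}

\begin{proof}
Since the critical scheme is smooth, the Hessian gives an exact sequence of bundles on $Y$
\[
0\to T_Y\to V\to V^*\otimes\chi\to T_Y^*\otimes\chi\to0 .
\]
Decompose it by $r$-weight. We obtain $G$-equivariant isomorphisms $V_c\cong V_{1-c}^*$ along $Y$ for $c\neq0,1$, and an exact sequence
\begin{equation}\label{eq:hessian}
0\to T_Y\to V_0\xrightarrow{df}V_1^*\to0 .
\end{equation}
Here $f:V_0\to V_1^*$ is the derivative of $W$ in the directions $V_1$. Taking determinants gives $\det T_Y\cong\det V$, which proves the second claim.

Write $x=x_-+x_0+x_+$. By (F2) and (F3) we may replace $O$ by its open subset $\{x\in O\mid x_0\in O\}$, which still contains $Y$. Then $L$ is the zero locus of $b=(f(x_0),x_-)$, and $db$ is surjective along $L$ by \eqref{eq:hessian}. The number of components of $b$ is $\dim V_1+\dim V_-=\dim V_+$.

The monomials of $W$ that involve no variable of negative weight add up to $\langle x_+,f(x_0)\rangle$. Hence $W=\langle s,b\rangle$ for an equivariant section $s$. The object $\cO_L\in\D(O)$ is isomorphic to the Koszul factorization $K$ of the pair $(s,b)$. Along $L$ we have $dW=\langle s,db\rangle$, so the zero scheme of $s|_L$ is $Y$. As $Y$ has codimension $\dim V_+$ in $L$, the section $s|_L$ is regular. Now $\mathcal{H}om(K,K)\simeq K^\vee|_L$ is its Koszul complex, so its total cohomology is a line bundle on $Y$. This cohomology is also a sheaf of algebras, so it is generated by the identity of $K$.

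Let $\iota:L\to O$ be the inclusion. The functor $\iota_*\operatorname{pr}^*$ has right adjoint $\operatorname{pr}_*\iota^!$, which differs from $R$ by a character and a shift. We have just shown that the unit of this adjunction is an isomorphism on $\cO_Y$, and hence on its twists by characters of $G$. These twists generate $\dbcoh{[Y/G]}$, because $Y$ is smooth and quasi-affine. So $\iota_*\operatorname{pr}^*$ is fully faithful.

Finally, suppose $R(F)=0$. Then $F|_L$ is acyclic, since $\operatorname{pr}$ is affine. As $L$ is smooth, the fibers of $F$ at the points of $Y$ are acyclic, and $F=0$ by (F2). A conservative functor with a fully faithful left adjoint is an equivalence.
\end{proof}

\begin{remark}\label{rem:local}
We use two consequences of the construction. If $F$ vanishes on an invariant open neighborhood of $y\in Y$, then $R(F)$ vanishes near $y$, since this neighborhood contains $y'+V_+$ for all $y'$ near $y$. Conversely, if $E$ is supported on $B\subseteq Y$, then $R^{-1}(E)$ is supported on $(B\times V_+)\cap\Crit W=B$.
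\end{remark}

\section{Holomorphic forms on families of objects}\label{sec:forms}

In this section, $\cZ'$ is a geometric phase of a Calabi--Yau model and $d=\dim\cZ'$. By Lemma~\ref{lem:knorrer}, it is a smooth proper Deligne--Mumford stack with trivial canonical bundle. We attach a $d$-form to every family of objects of $\dbcoh{\cZ'}=\Perf\cZ'$.

For a smooth dg category $\mathcal{A}$ with inverse dualizing bimodule $\mathcal{A}^!$, the group $\HH_d(\mathcal{A})$ is the group of bimodule maps $\mathcal{A}^![d]\to\mathcal{A}$. A trivialization of the canonical bundle thus gives a class
\[
\omega\in\HH_d(\Perf\cZ')
\]
that corresponds to an isomorphism. We fix it.

Let $S$ be a smooth quasi-projective variety. Every dg functor $\Perf\cZ'\to\Perf S$ has a kernel $\cK\in\Perf(\cZ'\times S)$ \cite{Toen, BZFN}. It sends $\omega$ to an element of
\[
\HH_d(\Perf S)=\bigoplus_{i\geq0}H^i(S,\Omega_S^{d+i}).
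\]
We denote the component of this element in $H^0(S,\Omega^d_S)$ by $\alpha(\cK)$.

\begin{lemma}\label{lem:forms}
The form $\alpha(\cK)$ has the following properties.
\begin{itemize}
\item[(a)] It is compatible with pullback along morphisms $S'\to S$ of smooth varieties.
\item[(b)] It extends to a regular form on any smooth projective compactification of $S$.
\item[(c)] It vanishes if $\cK$ is supported on $\mathcal{B}\times S$ for a closed substack $\mathcal{B}\subsetneq\cZ'$.
\item[(d)] It is nonzero if $\dim S=d$ and the functor $\Perf\cZ'\to\Perf S$ is a Verdier quotient up to direct summands.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the naturality of the Hochschild--Kostant--Rosenberg isomorphism. For (b), let $\bar S$ be the compactification. The kernel extends to a bounded coherent complex on $\cZ'\times\bar S$, which is perfect by smoothness. Now apply (a).

For (c), recall that the map on Hochschild homology depends only on the class of $\cK$ in the Grothendieck group, and does so additively \cite{Keller}. By resolution of singularities and noetherian induction on $\mathcal{B}$, this class is a sum of classes $[(\nu\times1)_*\cK']$. Here $\nu:\mathcal{B}'\to\mathcal{B}$ is projective, $\mathcal{B}'$ is a smooth Deligne--Mumford stack of dimension less than $d$, and $\cK'\in\Perf(\mathcal{B}'\times S)$. The functor with kernel $(\nu\times1)_*\cK'$ factors through $\Perf\mathcal{B}'$. The Hochschild homology of $\Perf\mathcal{B}'$ is the cohomology of the structure sheaf of the derived self-intersection of the diagonal \cite{BZFN}. The homology sheaves of that structure sheaf vanish in degrees above $\dim\mathcal{B}'$. Hence $\HH_d(\Perf\mathcal{B}')=0$.

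For (d), let $\Psi:\mathcal{A}\to\mathcal{A}'$ be a functor between smooth dg categories, and write $\Psi_!$ for the induction of bimodules. By \cite[\S4]{BD}, the image of a class $\omega:\mathcal{A}^![d]\to\mathcal{A}$ is the composite
\[
(\mathcal{A}')^![d]\longrightarrow\Psi_!\mathcal{A}^![d]\xrightarrow{\Psi_!\omega}\Psi_!\mathcal{A}\longrightarrow\mathcal{A}' .
\]
The last map is the counit and the first is its dual. For a Verdier quotient up to summands, the counit is an isomorphism. So the image of our $\omega$ is an isomorphism, and in particular is nonzero. When $\dim S=d$, we have $\HH_d(\Perf S)=H^0(S,\Omega^d_S)$.
\end{proof}

\section{Variation of GIT over the common coordinates}\label{sec:vgit}

In this section, we choose an equivalence between phases that is local over the torus $T_J$ in \eqref{eq:roof}. From now on the model is Calabi--Yau.

\subsection{Window equivalences}
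Let $w_1,\dots,w_n\in\Hom(G,\Gm)\otimes\mathbb{R}$ be the weights of the coordinates. The semistable locus of a parameter $\theta$ is
\[
V^\theta=\{x\in V\mid\theta\in\Cone(w_i\mid x_i\neq0)\}.
\]
A \newterm{wall} is a hyperplane spanned by some of the weights, and $\theta$ is \newterm{generic} if it lies on no wall. In that case $G$ acts on $V^\theta$ with finite stabilizers and closed orbits. A path between generic parameters is \newterm{generic} if it meets the walls transversally, one at a time, in finitely many points.

We need to vary the potential. Let $A$ be a vector space with trivial $\Gamma$-action, let $A^\circ\subseteq A$ be open, and equip $V\times A$ with any potential of weight $\chi$.

\begin{proposition}\label{prop:window}
A generic path from $\theta$ to $\theta'$ gives an equivalence
\[
\Phi:\D(V^\theta\times A^\circ)\longrightarrow\D(V^{\theta'}\times A^\circ)
\]
such that $\Phi$ and $\Phi^{-1}$ have the following properties.
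\begin{itemize}
\item[(a)] They commute with restriction to the fiber over a point of $A^\circ$.
\item[(b)] They commute with restriction to $O\times A^\circ$, if $O$ is an invariant open set that is semistable for every parameter on the path.
\item[(c)] Suppose that all the walls crossed contain a character $\theta_0$. Let $g$ be a $\Gamma$-semi-invariant polynomial on $V$ whose $G$-weight is a multiple of $\theta_0$. Then they preserve the property of vanishing on $\{g\neq0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to cross one wall. Let $\lambda$ be a cocharacter of $G$ normal to it, and let $X$ be the product of $A^\circ$ with the semistable locus at the crossing point. The two adjacent semistable loci $X_+$ and $X_-$ are the complements in $X$ of the two sets of points that flow to the fixed locus $X^\lambda$ under $\lambda^{\mp1}$. If $X^\lambda$ is empty, there is nothing to do.

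Otherwise, let $\eta$ be the sum of the positive weights of $\lambda$ on $V$. By the Calabi--Yau condition, the negative weights add up to $-\eta$. Let $\mathcal{W}\subseteq\D(X)$ consist of the objects whose restriction to $X^\lambda$ has $\lambda$-weights in $[0,\eta)$. The window theorem \cite[Theorem 3.5.2]{BFK}, \cite{HL} states that both restriction functors
\[
\D(X_+)\longleftarrow\mathcal{W}\longrightarrow\D(X_-)
\]
are equivalences. This defines $\Phi$.

Restriction to a fiber preserves the weight condition, which gives (a). Property (b) holds because $O\times A^\circ\subseteq X_+\cap X_-$. In (c), the function $g$ is $\lambda$-invariant. So the open set $X\cap\{g\neq0\}$ contains the limits in $X$ of its points under $\lambda^{\pm1}$, and the window theorem applies to it as well. Hence an object of $\mathcal{W}$ that vanishes on $X_\pm\cap\{g\neq0\}$, for either sign, vanishes on $X\cap\{g\neq0\}$.
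\end{proof}

\subsection{The objects attached to the points of a branch}

\begin{notation}\label{not:setup}
Let $\theta'$ be a geometric phase with branch $C'$ and stack $\cZ'$ of dimension $d$. Let $C$ be any branch. Put $I=I(C)$, $I'=I(C')$ and $J=I\cap I'$. Let
\[
O_I=\{x\in V\mid x_i\neq0\text{ for all }i\in I\},\qquad\sigma_I=\Cone(w_i\mid i\in I),
\]
and similarly for $I'$. The group $G$ acts freely on $O_I$, so $\sigma_I$ has full dimension. The set $O_I$ is semistable for every parameter in $\sigma_I$. The parameter $\theta'$ lies in the interior of $\sigma_{I'}$, and $Z_{C'}$ is a dense open subvariety of $\cZ'$.

Choose an invariant open set $O\subseteq O_I$ such that $\Crit W\cap O=C\cap O$ is smooth and nonempty. Put $U=(C\cap O)/G$, a smooth dense open subset of $Z_C$. We write $q:C\cap O\to U$ for the quotient map, and $\pi:U\to T_J$ and $\pi':Z_{C'}\to T_J$ for the projections.

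The character $\theta_0$ of the monomial $\prod_{j\in J}x_j$ lies in $\sigma_I\cap\sigma_{I'}$. Take a ball around $\theta_0$ that meets only the walls containing $\theta_0$. Choose generic parameters $\theta\in\sigma_I$ and $\theta''\in\sigma_{I'}$ in this ball. We fix a generic path that goes from $\theta'$ to $\theta''$ inside $\sigma_{I'}$, and then from $\theta''$ to $\theta$ inside the ball.
\end{notation}

By Lemma~\ref{lem:knorrer} and Proposition~\ref{prop:window}, this path gives a functor
\begin{equation}\label{eq:Psi}
\Psi:\Perf\cZ'\xrightarrow{R^{-1}}\D(V^{\theta'})\xrightarrow{\ \Phi\ }\D(V^\theta)\longrightarrow\D(O)\xrightarrow{\ R\ }\Perf U .
\end{equation}
The first $R$ is formed with $r_{C'}$ and the second with $r_C$. The third arrow is restriction, and the other arrows are equivalences. Let $\cK\in\Perf(\cZ'\times U)$ be the kernel of $\Psi$, and write $\cK_u\in\Perf\cZ'$ for its fiber over a closed point $u\in U$.

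\begin{proposition}\label{prop:points}
In this situation the following hold.
\begin{itemize}
\item[(a)] We have $\Hom^*(\cK_u,\cK_{u'})=0$ for $u\neq u'$, and $\Hom^*(\cK_u,\cK_u)\cong\bigwedge^*T_uU$.
\item[(b)] We have $\dim U=d$ and $\alpha(\cK)\neq0$.
\item[(c)] If $y\in Z_{C'}$ lies in $\Supp\cK_u$, then $\pi'(y)=\pi(u)$.
\end{itemize}
\end{proposition}

\begin{proof}
The object $P_u=R^{-1}(\cO_u)\in\D(O)$ is supported on the $G$-orbit $q^{-1}(u)$, by Remark~\ref{rem:local}. This orbit is closed in $V^\theta$, so $P_u$ extends by zero to $\D(V^\theta)$. Let $E_u\in\Perf\cZ'$ be the corresponding object. By (F3), for every $F\in\Perf\cZ'$ we have
\[
\Hom^*(F,E_u)=\Hom^*(\Psi F,\cO_u)=H^*(\cZ',F\otimes\cK_u)^\vee .
\]
Serre duality gives $E_u\cong\cK_u^\vee[d]$. By (F3) again, $\Hom^*(E_u,E_{u'})=\Hom^*(\cO_u,\cO_{u'})$. This proves (a).

The nonzero self-extensions of $\cK_u$ lie exactly in degrees $0,\dots,\dim U$. By Serre duality this range is symmetric about $d/2$, so $\dim U=d$. The functor $\Psi$ is a Verdier quotient up to summands by (F3). So Lemma~\ref{lem:forms}(d) gives (b).

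For (c), suppose $\pi'(y)\neq\pi(u)$. Choose a function $h$ on $T_J$ that vanishes at $\pi(u)$ but not at $\pi'(y)$. For large $N$, the product $g=h\prod_{j\in J}x_j^N$ is a polynomial of $G$-weight $N\theta_0$. It is fixed by $r_C$, so it is $\Gamma$-semi-invariant. The object $P_u$ vanishes on $\{g\neq0\}$. By Proposition~\ref{prop:window}(c), so does its image in $\D(V^{\theta''})$. By Proposition~\ref{prop:window}(b), its image in $\D(V^{\theta'})$ vanishes on $O_{I'}\cap\{g\neq0\}$. This open set contains the orbit $y$. So $E_u$ vanishes near $y$ by Remark~\ref{rem:local}.
\end{proof}

\section{Birationality of phases and CICYs}\label{sec:birational}

We keep Notation~\ref{not:setup}. The first step is to extend the family $\cK$ to a base whose fibers over the common coordinates are rational.

\subsection{Removing the nonlinear equations}
Let $p:\Gm^I\to\Gm^J$ be the projection. We regard $\Gm^I$ as the set of points of $V$ whose nonzero coordinates are exactly those in $I$, so that $C\cap O\subseteq\Gm^I$.

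\begin{proposition}\label{prop:linear}
There are smooth locally closed subsets $S\subseteq\Gm^J$ and $\Sigma\subseteq p^{-1}(S)$, and a kernel $\widetilde\cK\in\Perf(\cZ'\times\Sigma)$, with the following properties.
\begin{itemize}
\item[(a)] The set $C^\circ=C\cap O\cap p^{-1}(S)$ is $G$-invariant, open and dense in $C$. It is contained in $\Sigma$, and each of its components dominates a component of $S$.
\item[(b)] The variety $\Sigma$ is open in a Zariski locally trivial bundle of affine spaces over $S$.
\item[(c)] The restriction of $\widetilde\cK$ to $\cZ'\times C^\circ$ is $(1\times q)^*\cK$.
\end{itemize}
\end{proposition}

\begin{proof}
\underline{Step 1: the deformation.} Decompose $V$ by the weights of $r_C$, and let $P$ index the coordinates of weight $1$. For $x\in\Gm^I$ and $v\in V_+$ we have
\begin{equation}\label{eq:fi}
W(x+v)=\sum_{i\in P}v_if_i(x),\qquad f_i=\frac{\partial W}{\partial x_i}\Big|_{\A^I}.
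\end{equation}
Each $f_i$ vanishes on $C$. Let $P'\subseteq P$ be the set of $i$ for which $f_i$ has degree at least two in the variables $x_l$ with $l\in I\setminus J$. For each $i\in P'$, choose a monomial $n_i$ of $f_i$ that has degree at least two in these variables. Then $x_in_i$ is a monomial of $W$, so it has weight $\chi$. Put $A=\A^{P'}$ and
\[
\widetilde W=W+\sum_{i\in P'}a_ix_in_i .
\]
This is a potential on $V\times A$. We write $W_a$ for its restriction to $V\times\{a\}$.

\underline{Step 2: the phase $\cZ'$ does not move.} The set $I\setminus J$ is disjoint from $I'$. So the variables $x_l$ with $l\in I\setminus J$ vanish on $C'$, and each $x_in_i$ vanishes to second order along $C'$. Hence $d\widetilde W$ vanishes on $C'\times A$.

Put $Y'=C'\cap V^{\theta'}$. Let $A^\circ$ be the set of $a$ such that the kernel of the Hessian of $W_a$ equals $T_{Y'}$ at every point of $Y'$. It contains $0$. It is open, because its complement is the image of a closed subset of $\cZ'\times A$ and $\cZ'$ is proper. At a point of $Y'\times A^\circ$, the tangent space of $\Crit\widetilde W$ is $T_{Y'}\oplus A$. So $Y'\times A^\circ$ is a smooth open and closed subscheme of the critical scheme of $\widetilde W$ on $V^{\theta'}\times A^\circ$.

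Apply Lemma~\ref{lem:knorrer}, with the cocharacter $r_{C'}$, on the complement of the remaining critical points. Then extend by zero and follow the path of Notation~\ref{not:setup}. We obtain a functor
\begin{equation}\label{eq:family}
\Perf\cZ'\to\Perf(\cZ'\times A^\circ)\xrightarrow{R^{-1}}\D(V^{\theta'}\times A^\circ)\xrightarrow{\ \Phi\ }\D(V^\theta\times A^\circ),
\end{equation}
whose first arrow is pullback. Both $R$ and extension by zero commute with restriction to $a=0$, by base change. So does $\Phi$, by Proposition~\ref{prop:window}(a). Thus the restriction of \eqref{eq:family} to $a=0$ is the functor $\Phi\circ R^{-1}$ in \eqref{eq:Psi}.

\underline{Step 3: the base.} Consider
\[
\Sigma_1=\{x\in\Gm^I\mid f_i(x)=0\text{ for all }i\in P\setminus P'\}.
\]
It contains $C\cap O$, and its equations are affine-linear on the fibers of $p$. Let $S$ be a smooth, dense, $G$-invariant open subset of the closure of $p(C\cap O)$, over which this linear system is solvable and has constant rank. Then $\Sigma_1\cap p^{-1}(S)$ is open in a bundle of affine spaces over $S$. The components of $C$ are permuted transitively by $G$, so each of them dominates a component of $S$.

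Define $a:\Sigma_1\to A$ by
\[
a_i(x)=-f_i(x)/n_i(x),\qquad i\in P'.
\]
This map vanishes on $C\cap O$. By \eqref{eq:fi}, it is chosen so that
\begin{equation}\label{eq:vanish}
W_{a(x)}(x+v)=0\qquad\text{for all }x\in\Sigma_1\text{ and }v\in V_+ .
\end{equation}
Let $\Sigma$ be the set of $x\in\Sigma_1\cap p^{-1}(S)$ such that $a(x)\in A^\circ$ and $W_{a(x)}$ has no critical point of the form $x+v$ with $0\neq v\in V_+$. The pairs $(x,v)$ for which $x+v$ is critical form a closed $r_C$-invariant set, and $(V_+\setminus0)/\Gm$ is proper. So $\Sigma$ is open in $\Sigma_1\cap p^{-1}(S)$. It contains $C^\circ$: for $x\in C^\circ$ the set $x+V_+$ lies in $O$, where all critical points of $W$ lie in $V_0$. This proves (a) and (b).

\underline{Step 4: the kernel.} The morphism
\[
\varphi:\Sigma\times V_+\longrightarrow O_I\times A^\circ\subseteq V^\theta\times A^\circ,\qquad(x,v)\longmapsto(x+v,\,a(x)),
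\]
is equivariant for $r_C$, and $\varphi^*\widetilde W=0$ by \eqref{eq:vanish}. For $F\in\D(V^\theta\times A^\circ)$, the factorization $\varphi^*F$ of zero is acyclic away from $\Sigma\times0$, by (F2) and the definition of $\Sigma$. As in \eqref{eq:R}, its pushforward to $\Sigma$ is therefore a complex with bounded coherent cohomology. This defines a functor $\D(V^\theta\times A^\circ)\to\Perf\Sigma$.

Let $\widetilde\cK$ be the kernel of the composite of this functor with \eqref{eq:family}. Over $C^\circ$ we have $a=0$, and $\varphi$ is the inclusion of $C^\circ\times V_+$ in $O$. By base change, the composite restricts there to $q^*\circ\Psi$. This proves (c).
\end{proof}

\begin{corollary}\label{cor:finite}
The form $\alpha(\widetilde\cK)$ is pulled back from $S$, and $\pi:U\to T_J$ is generically finite onto its image.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:forms}(b), the form $\alpha(\widetilde\cK)$ is regular on a smooth projective model of each component of $\Sigma$, and hence on every such model. By Proposition~\ref{prop:linear}(b), we can take a model of the form $\bar S\times\PP^e$, where $\bar S$ compactifies a component of $S$. Every regular form on this product comes from $\bar S$. So $\alpha(\widetilde\cK)=p^*\beta$ for a regular form $\beta$ on $S$.

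Restricting to $C^\circ$ and using Lemma~\ref{lem:forms}(a), we get
\[
q^*\alpha(\cK)=(p|_{C^\circ})^*\beta .
\]
By Proposition~\ref{prop:points}(b), $\alpha(\cK)$ is a nonzero form of top degree. At a general point $x\in C^\circ$, a tangent vector killed by $dp$ contracts the right side to zero. It is therefore killed by $dq$.

Now let $\xi\in T_{q(x)}U$ be killed by $d\pi$, and lift it to $\tilde\xi\in T_xC^\circ$. Then $dp(\tilde\xi)$ is tangent to a $G$-orbit. After changing $\tilde\xi$ by a vector tangent to $Gx$, we have $dp(\tilde\xi)=0$. Hence $\xi=dq(\tilde\xi)=0$, and $d\pi$ is generically injective.
\end{proof}

\subsection{The birational map}
We use two standard facts about complexes supported at a smooth point \cite[Lemma 4.5 and Corollary 6.14]{Huybrechts}. Both are local at that point, so they apply at the points of $Z_{C'}\subseteq\cZ'$. First, a complex supported at one point, with only scalar endomorphisms and no negative self-extensions, is a shifted skyscraper sheaf. Second, suppose that one fiber of a family of complexes on $\cZ'$ is a shifted skyscraper sheaf. Then near that fiber, the family is a shifted line bundle on the graph of a morphism.

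\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z^\circ\subseteq Z_{C'}$ be any dense open set. We claim that
\begin{equation}\label{eq:meets}
\Supp\cK_u\cap Z^\circ\neq\varnothing\quad\text{for general }u\in U .
\end{equation}
The set of $u$ with this property is constructible. If it is not dense, then over a dense open subset $U_1\subseteq U$ the kernel is supported on $(\cZ'\setminus Z^\circ)\times U_1$. Then $\alpha(\cK)=0$ by Lemma~\ref{lem:forms}(a) and (c), contrary to Proposition~\ref{prop:points}(b).

By \eqref{eq:meets} and Proposition~\ref{prop:points}(c), the image of $\pi'$ contains $\pi(u)$ for general $u$. The image of $\pi$ has dimension $d$ by Corollary~\ref{cor:finite}. Since $Z_{C'}$ is irreducible of dimension $d$, the two images have the same closure $D$, and $\pi'$ is generically finite.

Take $Z^\circ$ on which $\pi'$ is quasi-finite. For general $u$, the set $\Supp\cK_u\cap Z^\circ$ is then finite and nonempty. The object $\cK_u$ is indecomposable by Proposition~\ref{prop:points}(a), so its support is connected. The support is therefore a single point $y(u)\in Z^\circ$. By the two facts above, $\cK_u\cong\cO_{y(u)}[m]$ for a fixed integer $m$ and a rational map $y:U\dashrightarrow Z_{C'}$. We have $\pi'\circ y=\pi$. The map $y$ is injective on a dense open set, because $\cK_u$ and $\cK_{u'}$ are orthogonal for $u\neq u'$. Both varieties have dimension $d$, so $y$ is birational.

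It remains to show that $\pi:U\to D$ has degree one. The fiber of $\widetilde\cK$ at a general point of any component of $C^\circ$ is a shifted skyscraper sheaf. So near these points $\widetilde\cK$ defines a morphism $\tilde y$ from $\Sigma$ to $Z_{C'}$, which extends $y\circ q$. Let $\cO_\Delta\in\Perf(\cZ'\times Z_{C'})$ be the kernel of the restriction functor. By Lemma~\ref{lem:forms}(a),
\[
\alpha(\widetilde\cK)=\pm\,\tilde y^*\alpha(\cO_\Delta).
\]
The form $\alpha(\cO_\Delta)$ is a nonzero form of top degree, by Lemma~\ref{lem:forms}(d). The map $\tilde y$ is dominant, and the left side is pulled back from $S$. So $d\tilde y$ generically kills the vectors tangent to the fibers of $p$. These fibers are irreducible. Hence $\tilde y=\bar y\circ p$ for a rational map $\bar y:S\dashrightarrow Z_{C'}$.

At general points of $C^\circ$ we now have $y\circ q=\bar y\circ p$. So $\bar y$ is $G$-invariant, and $y$ factors through $\pi$. As $y$ is birational, so are $\pi:U\to D$ and $\pi':Z_{C'}\to D$. This proves (i).

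For (ii), the parameter of the phase $\cZ$ lies in the interior of $\sigma_I$. Join it to $\theta$ by a generic path inside $\sigma_I$. Lemma~\ref{lem:knorrer} and Proposition~\ref{prop:window} give equivalences
\[
\dbcoh{\cZ}\cong\D(V^\theta)\cong\dbcoh{\cZ'} .
\]
The first commutes with restriction to $U$, by Proposition~\ref{prop:window}(b). By the adjunction in (F3), it takes $\cO_u$ to $P_u$. The second takes $P_u$ to $\cK_u^\vee[d]\cong\cO_{y(u)}[-m]$ for general $u$. Composing with the shift $[m]$ gives the required equivalence.
\end{proof}

\subsection{Exoflops for CICYs}
We recall the setting of \cite[\S5]{KM}. Let $\bar M$ and $\bar N$ be dual lattices. Let $\Sigma_{-D_1,\dots,-D_r}$ and $\Sigma'_{-D'_1,\dots,-D'_r}$ be simplicial fans in $\bar N_{\mathbb{R}}$ that define split vector bundles of rank $r$ over projective toric stacks. Write $e_1,\dots,e_r$ and $e'_1,\dots,e'_r$ for the generators of their fiber rays. The two fans are related by a \newterm{toric exoflop} in the following situation.
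\begin{itemize}
\item The ray generators of both fans pair to $1$ with a fixed $\mathfrak m\in\bar M$.
\item We have $e_1+\dots+e_r=e'_1+\dots+e'_r$. Call this element $\mathfrak n$.
\item The second fan is semiprojective, and its support $\sigma'$ contains the support of the first.
\end{itemize}
Let $W=\sum c_mx^m$, where the exponents satisfy $m\in(\sigma')^\vee\cap\bar M$ and $\langle m,\mathfrak n\rangle=1$. In the fiber coordinates of the two bundles,
\[
W=u_1f_1+\dots+u_rf_r=v_1g_1+\dots+v_rg_r .
\]
This defines CICYs $\cZ=Z(f_1,\dots,f_r)$ and $\cZ'=Z(g_1,\dots,g_r)$ in the two bases. If $\cZ'$ is smooth, then $\dbcoh{\cZ'}$ is a crepant categorical resolution of $\cZ$. If both are smooth and connected, they are derived equivalent \cite[Theorem 1.1]{KM}.

\begin{corollary}\label{cor:exoflop}
Suppose that the complete intersection $\cZ'$ is smooth and connected, with trivial generic stabilizer.
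\begin{itemize}
\item[(i)] Every generically reduced irreducible component of the complete intersection $\cZ$ with trivial generic stabilizer is birational to $\cZ'$.
\item[(ii)] If $\cZ$ is normal and connected with trivial generic stabilizer, then its coarse space has canonical singularities.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\nu$ be the union of the sets of ray generators of the two fans. Put $V=\A^\nu$ and $G=\Hom(\operatorname{coker}(\bar M\to\Z^\nu),\Gm)$. Let $\Gamma=G\times\Gm$, where the second factor scales $u_1,\dots,u_r$, and let $\chi$ be the projection to it. Then $W$ is a polynomial on $V$ of weight $\chi$. The product of the coordinates is the invariant monomial $x^{\mathfrak m}$, so the model is Calabi--Yau. Since $\sum e_i=\sum e'_i$, the scaling of $v_1,\dots,v_r$ differs from that of $u_1,\dots,u_r$ by a cocharacter of $G$. So it is also given by a cocharacter of $\Gamma$ that splits $\chi$.

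Each of the two vector bundles is the quotient by $G$ of an open subset of $V$. This subset is the Cox open set of the fan times the torus of the unused coordinates. The second fan is semiprojective with support $\Cone(\nu)$, so its open subset is $V^{\theta'}$ for a generic $\theta'$ \cite[Chapters 14 and 15]{CLS}. The $g_i$ are transverse, so the critical scheme there is $\{v=0,\ g=0\}$. Thus $\theta'$ is a geometric phase with stack $\cZ'$.

On the first open subset, the critical scheme equals $\{u=0,\ f=0\}$ wherever the $f_i$ are transverse. A component of $\cZ$ as in (i) therefore defines a branch, and Theorem~\ref{thm:main} gives (i).

For (ii), the dualizing sheaf of $\cZ$ is trivial by adjunction. So $\cZ$ has no stabilizers in codimension one, and the canonical sheaf of its coarse space $Z$ has a global generator $\Omega$. By (i) and Lemma~\ref{lem:forms}(b) and (d), a resolution of $Z$ carries a nonzero regular form of top degree. Since $Z$ is normal and proper, this form is a constant multiple of $\Omega$. Hence all discrepancies are nonnegative.
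\end{proof}

\section{Examples and applications}

\subsection{Varying the bundle structure}
The following classical example shows the projections of Theorem~\ref{thm:main}. Let $G=\Gm^2$ act on three groups of five variables $y,v,u$, with weights $(1,0)$, $(0,1)$ and $(-1,-1)$. Let the $R$-symmetry scale $u$, and take a general trilinear form
\[
W=\sum c_{ijk}\,y_iv_ju_k=u^{T}M(y)\,v .
\]
There are three geometric phases. Two of the branches are
\[
C=\{u=0,\ M(y)v=0\}^{\operatorname{main}},\qquad C'=\{v=0,\ u^{T}M(y)=0\}^{\operatorname{main}},
\]
where in each case we take the component on which the remaining two groups of variables are nonzero. Their common coordinates are the $y_i$, so $T_J$ is the torus of $\PP^4$. The common image is the determinantal quintic $\det M(y)=0$.

Corollary~\ref{cor:exoflop} extends this to every change of bundle structure by an exoflop. In the situation of \cite[\S6.2]{KM}, two CICYs are related by exoflops to the same smooth connected orbifold. They are therefore birational in every dimension and for all coefficients for which they are smooth connected orbifolds.

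\subsection{The hypotheses are needed}

\begin{example}[The stabilizer]
Let $G=\Gm$ act on $\A^6\times\A^3$ with weights $(1^6,(-2)^3)$. Take $W=\sum_{i=1}^3u_iQ_i(x)$ for a very general net of quadrics. One phase is a K3 surface of degree $8$. The component $\{x=0\}$ of the critical scheme is generically smooth, but $\chi$ has degree two on its stabilizer, so it is not a branch. Its quotient is $\PP^2$, and the associated double cover is a K3 surface of degree $2$ \cite{CDHPS}. Neither is birational to the first phase.
\end{example}

\begin{example}[The Calabi--Yau condition]
Take $W=u(y_1f_1(x)+y_2f_2(x))$, where $f_1$ and $f_2$ are general forms of degree $m$ on $\PP^N$ and $N\geq3$. Let $x$, $y$ and $u$ have weights $(1,0)$, $(0,1)$ and $(-m,-1)$. One geometric phase is $Z(f_1,f_2)$. Another is the blow-up of $\PP^N$ along $Z(f_1,f_2)$, which has a different dimension.
\end{example}

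\begin{example}[The group]
Kapustka and Rampazzo \cite{KR} construct a model with nonabelian gauge group whose two phases are smooth critical loci. They are derived equivalent Calabi--Yau threefolds that are not birational.
\end{example}

\subsection{Mirror constructions}
Derived equivalences between multiple mirrors have usually been proved by exhibiting the mirrors as phases of one toric model \cite{FK17, FK19, KM}. By Theorem~\ref{thm:main}, whenever those phases are geometric in our sense, the same construction also proves that the mirrors are birational. This will apply equally to newer constructions, such as the generalized nef partitions of Artebani, Comparin and Guilbot \cite{ACG}, in the cases where their mirrors are geometric phases of a common model.

Our proof needs one geometric phase, which supplies the volume form and the vanishing in Lemma~\ref{lem:forms}(c). We do not know whether a categorical hypothesis can replace it.

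\begin{question}
Suppose that the factorization category of a phase of a Calabi--Yau toric gauged LG model is smooth, proper and connected, but that no phase is geometric. Are the varieties $Z_C$ attached to its branches still birational to one another?
\end{question}

\end{document}
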